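\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\df}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\aac}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\LS}{L_{\Sigma}}
\newcommand{\MCSeq}{\widehat{MCS}(\Sigma)}
\newcommand{\Augch}{Aug^{ch}(L_{\Sigma})}

\begin{document}

\title[Augmentations by Transporting a Basis]{Augmentations from Morse Complex Sequences by Transporting a Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Henry proved that the equivalence classes of Morse complex sequences on a generic front of a Legendrian knot map onto the chain homotopy classes of augmentations of its Ng resolution. We give a short proof. A triangular basis is carried through the complexes from left to right, and one coefficient is read off at each crossing. These coefficients form an augmentation. Sixteen of the seventeen equivalence moves leave it unchanged, and the same procedure, with coefficients in a three-dimensional DGA, produces a chain homotopy for the last. The proof applies to every generic front and uses neither dipped diagrams nor the invariance of the Chekanov-Eliashberg DGA. The method also recovers the theorem of Henry and Rutherford that the map is bijective.
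\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Legendrian knot in $\rr^3$, with contact structure $\ker(dz-y\,dx)$, can be studied through holomorphic disks or through the Morse theory of generating families. The first approach leads to the Chekanov-Eliashberg DGA \cite{Chekanov, Eliashberg} and its augmentations. The second leads to Morse complex sequences, or MCSs, which record how the Morse complex of a one-parameter family of functions changes along the front projection. MCSs were conceived by Pushkar in unpublished work and first appear in print in \cite{Henry}. In this article we give a direct construction that passes from an MCS to an augmentation.

The two approaches were first linked by existence results: a knot has an augmentation exactly when its front has a graded normal ruling \cite{Fuchs, FI, Sabloff}, and this happens exactly when it has a suitable generating family \cite{CP, FR}. The next two theorems compare the objects themselves. Let $\Sigma$ be a front that is \emph{$\sigma$-generic}, meaning that its singularities are cusps and transverse crossings with distinct $x$-coordinates, and let $\LS$ be its Ng resolution. Write $\MCSeq$ for the set of equivalence classes of MCSs on $\Sigma$ and $\Augch$ for the set of chain homotopy classes of augmentations. As in \cite{Henry}, all knots have rotation number $0$.

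\begin{thm}[\cite{Henry}]
\label{thm:henry}
For every $\sigma$-generic front $\Sigma$ of a Legendrian knot there is a surjection $\widehat{\Psi}:\MCSeq\to\Augch$.
\end{thm}

\begin{thm}[\cite{HR-equiv}]
\label{thm:HR}
The map $\widehat{\Psi}$ is a bijection.
\end{thm}

Henry proves Theorem~\ref{thm:henry} by adding dips to $\LS$ and following augmentations through the resulting stable tame isomorphisms. K\'alm\'an's work \cite{Kalman} is needed to show that the order of dipping is immaterial, and a chain homotopy is constructed for each of the seventeen MCS moves. Henry also proves Theorem~\ref{thm:HR} for fronts with two left cusps. For general fronts, Henry and Rutherford take Theorem~\ref{thm:henry} as given and prove injectivity. Related correspondences have since been derived from larger theories. Ng, Rutherford, Shende, Sivek and Zaslow \cite{NRSSZ} compare the augmentation category of a plat front with a category of Morse complexes. Pan and Rutherford \cite{PR-fillings, PR-cobordism} relate equivalence of Morse complex families to homotopy of augmentations using the cellular DGA of Legendrian surfaces.

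\subsection{Results}

Our contribution is a simpler proof of Theorem~\ref{thm:henry}, in the following form.

\begin{thm}
\label{thm:main}
Each MCS $\cc$ on $\Sigma$ determines an augmentation $\epsilon_{\cc}$ of $\LS$, with these properties.
\begin{enumerate}
\item Equivalent MCSs determine chain homotopic augmentations.
\item Every augmentation of $\LS$ equals $\epsilon_{\cc}$ for some $\cc$.
\end{enumerate}
Hence $\widehat{\Psi}([\cc])=[\epsilon_{\cc}]$ defines a surjection $\MCSeq\to\Augch$.
\end{thm}

The construction carries a triangular basis through the complexes of $\cc$. At a crossing, triangularity can be kept only by first clearing one coefficient, and that coefficient is the value of $\epsilon_{\cc}$. The construction also works with coefficients in a small DGA $\ii$, and a DGA morphism to $\ii$ is the same thing as a chain homotopy. So a single calculation, Proposition~\ref{prop:sweep}, produces both the augmentations and the homotopies. The diagram $\LS$ is never changed, the MCS is not put into a standard form, and the proof starts from the definitions.

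In a final section, which Theorem~\ref{thm:main} does not need, we prove by the same method that our map is injective and coincides with Henry's. This reproves Theorem~\ref{thm:HR}.

\subsection{Outline of the rest of the article}

Sections~\ref{sec:background}--\ref{sec:homotopy} contain definitions and notation. Section~\ref{sec:half} computes the differential of the Chekanov-Eliashberg DGA one singularity at a time. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:HR} in Section~\ref{sec:inj}.

\subsection{Sources of the ideas}

The recursion in Lemma~\ref{lem:half} is known. Its formulas appear for splashed and dipped diagrams in \cite{FR, Henry}, and as counts of half-disks in \cite{Sivek, HR-fields, HR-equiv, Su}. We include a proof for completeness. Lemma~\ref{lem:Aform} is Henry's correspondence between augmentations and MCSs in $A$-form, which Henry and Rutherford also treat with half-disks \cite{HR-fields, HR-equiv}. The transported basis is a linear-algebra counterpart of the collection of handleslide marks swept along the front in \cite[Section~6]{Henry}. Triangular isomorphisms between Morse complexes are also central to \cite{NRSSZ}. The algebra $\ii$ is the standard path object for DGA homotopies. The view of the last MCS move as a chain homotopy comes from two-parameter Morse theory \cite{HW, RS}, and its use at crossings of degree $-1$ in Lemma~\ref{lem:realize} follows \cite{HR-equiv}. What we add is a transport rule that is defined on all MCSs and is exactly invariant under the first sixteen moves, together with its use over $\ii$.

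\section{Background}
\label{sec:background}

All vector spaces and algebras are over $\zz_2$. Fix $\Sigma$ and a Maslov potential $\mu$, that is, an integer on each strand which is one larger on the upper strand of each cusp than on the lower. On a vertical line, strands are numbered from bottom to top.

At any singularity, we write $a$ for the number of the upper strand involved and $b=a-1$ for the lower. A cusp has a \emph{large side}, where these two strands are present, and a \emph{small side}. On the small side we keep the numbers of the large side and omit $a$ and $b$.

\subsection{The Ng resolution}

The diagram $\LS$ of \cite{Ng} is obtained by rounding each left cusp to a \emph{left turn} and replacing each right cusp by a \emph{loop}, which is a crossing followed immediately by a \emph{right turn} on the same two strands. The turns are its only vertical tangencies. At every crossing the left and right quadrants are \emph{positive}, and the top and bottom quadrants are \emph{negative}.

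\subsection{The Chekanov-Eliashberg DGA}

The algebra $\aac$ is the free unital algebra on the crossings of $\LS$. A crossing $q$ of $\Sigma$ has degree $\mu(a)-\mu(b)$, with the strands numbered just left of $q$. The crossing $z$ of a loop has degree $1$. For a generator $c$, the element $\df c$ is a sum over orientation-preserving immersed polygons, up to reparametrization, with boundary on $\LS$. Each corner must cover a single quadrant, one corner must be positive and lie at $c$, and the others must be negative. A polygon contributes the word of its negative corners, read counterclockwise from $c$. The Leibniz rule extends $\df$ to a differential of degree $-1$ on $\aac$ \cite{Chekanov, Ng}.

A \emph{DGA morphism} is a unital, degree-preserving algebra map that commutes with the differentials. An \emph{augmentation} is a DGA morphism $\aac\to\zz_2$, where $\zz_2$ lies in degree $0$.

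\section{Morse Complex Sequences}
\label{sec:mcs}

This section restates the definitions of \cite[Section~3]{Henry}.

\subsection{Ordered chain complexes}

An \emph{ordered chain complex} $(C,d)$ on a vertical line has one basis vector $y_u$ of degree $\mu(u)$ for each strand $u$. Its differential has degree $-1$, and $dy_u$ lies in the span of the $y_v$ with $v<u$. We write $\langle m,y_v\rangle$ for the coefficient of $y_v$ in $m$, and near a singularity we put
\[
\beta(m)=\langle m,y_b\rangle .
\]
If $u>v$ and $\mu(u)=\mu(v)$, the \emph{handleslide} $h_{uv}$ is the linear map that sends $y_u$ to $y_u+y_v$ and fixes the other basis vectors. It is drawn as a vertical mark joining strands $u$ and $v$.

\begin{defn}
An \emph{MCS} on $\Sigma$ consists of finitely many handleslide marks, together with an ordered chain complex over each of the intervals into which the marks and singularities divide the $x$-axis. Neighboring complexes are related as follows.
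\begin{enumerate}
\item At a mark, $h_{uv}$ is a chain map from the left complex to the right one.
\item At a crossing, the map $P$ that exchanges $y_a$ and $y_b$ is a chain map from the left complex to the right one. This forces $\beta(dy_a)=0$.
\item At a cusp, the complex $C$ on the large side satisfies $\beta(dy_a)=1$, and $y_u\mapsto[y_u]$ is a chain isomorphism from the complex on the small side to $C/\operatorname{span}(y_a,dy_a)$.
\end{enumerate}
\end{defn}

In case (3) we prefer a subcomplex to the quotient. Set
\[
N=\{m\in C:\beta(m)=\beta(dm)=0\},\qquad
\bar y_u=y_u+\beta(dy_u)\,y_a\quad(u\neq a,b).
\]
Then $C=\operatorname{span}(y_a,dy_a)\oplus N$ as complexes, and the $\bar y_u$ are a basis of $N$. The term $\beta(dy_u)y_a$ vanishes unless $u>a$. Since $[\bar y_u]=[y_u]$, \emph{we identify the complex on the small side with $N$ by $y_u\mapsto\bar y_u$}. The coordinates of $m\in N$ in this basis are the numbers $\langle m,y_u\rangle$ for $u\ne a,b$. A left cusp is \emph{simple} if $dy_a=y_b$ and $\bar y_u=y_u$ for all $u$.

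\subsection{The equivalence relation}

Two MCSs are \emph{equivalent}, written $\cc\sim\cc'$, if they are joined by a sequence of the following moves and their inverses. No move changes the complexes outside the region in which it is made. The numbers are those of \cite{Henry}.

\begin{enumerate}
\item[(M1)] (Moves 1--6.) Two adjacent equal marks cancel. Two adjacent marks may be interchanged, and if they are $h_{uv}$ and $h_{vw}$, in either order, this creates a mark $h_{uw}$.
\item[(M2)] (Moves 7--10.) A mark other than $h_{ab}$ passes a crossing, its endpoints following the strands.
\item[(M3)] (Moves 11--16.) Let $h_{uv}$ be next to a cusp on the large side, with $u\neq a$ and $v\neq b$. If $v=a$ or $u=b$, the mark is absorbed by the cusp, that is, erased. Otherwise it passes to the small side.
\item[(M4)] (Move 17.) Let $k>l$ and $\mu(l)=\mu(k)+1$. Insert a mark $h_{ul}$ for each $u$ with $\langle dy_u,y_k\rangle=1$, and a mark $h_{kv}$ for each $v$ with $\langle dy_l,y_v\rangle=1$.
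\end{enumerate}

Henry also draws \emph{implicit} marks at cusps, and an absorbed mark creates or cancels one of them. They are determined by the complex on the large side, so we omit them.

The relations in (M1) hold among the linear maps $h_{uv}$. In (M4) we have $u>k>l>v$, so the inserted handleslides commute and their product is
\begin{equation}
\label{eq:E}
E=1+dS+Sd,\qquad\text{where } S(m)=\langle m,y_k\rangle\,y_l .
\end{equation}

\section{Chain Homotopies as DGA Morphisms}
\label{sec:homotopy}

A \emph{chain homotopy} between augmentations $\epsilon$ and $\epsilon'$ is a linear map $H:\aac\to\zz_2$, supported in degree $-1$, such that
\[
H(ww')=\epsilon(w)H(w')+H(w)\epsilon'(w'),\qquad \epsilon+\epsilon'=H\circ\df .
\]
This defines an equivalence relation \cite{FHT}, whose set of classes is $\Augch$.

Let $\ii$ be the algebra of upper triangular $2\times2$ matrices over $\zz_2$, and put
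\[
t=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\df\begin{pmatrix}r&s\\0&r'\end{pmatrix}=(r+r')\,\tau .
\]
Give diagonal matrices degree $0$ and $\tau$ degree $-1$. Since $\df$ is the commutator with $\tau$, this makes $\ii$ a DGA, and $\df t=\tau$. The two diagonal entries are DGA morphisms $\rho_0,\rho_1:\ii\to\zz_2$, with $\rho_i(t)=i$. The conditions on $H$ say exactly that
\[
\begin{pmatrix}\epsilon&H\\0&\epsilon'\end{pmatrix}:\aac\to\ii
\]
is a DGA morphism. So \emph{two augmentations are chain homotopic if and only if they are $\rho_0\Phi$ and $\rho_1\Phi$ for a DGA morphism $\Phi:\aac\to\ii$}.

\section{Half-Disks in the Ng Resolution}
\label{sec:half}

We regard the coordinate $x$ as a function on each immersed polygon. Let $\ell$ be a vertical line that misses the crossings and turns of $\LS$.

\begin{defn}
For $u>v$, a \emph{half-disk of type $(u,v)$} at $\ell$ is an orientation-preserving immersed polygon, one side of which, the \emph{edge}, is the segment of $\ell$ from strand $v$ to strand $u$. The rest of its boundary lies on $\LS$ and has only negative corners, each covering one quadrant. We require that $x$ have no local maximum off the edge, so the polygon lies to the left of $\ell$. Its \emph{word} lists the negative corners counterclockwise from the edge. Let $W_{uv}\in\aac$ be the sum of these words, and let $W_{uv}=0$ for $u\le v$.
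\end{defn}

The matrix $W$ involves only generators to the left of $\ell$.

\begin{lem}
\label{lem:half}
The matrix $W$ is constant between singularities of $\Sigma$. Let $W$ and $W'$ be its values to the left and right of a resolved singularity, and let $u,v\notin\{a,b\}$.
\begin{enumerate}
\item At a left cusp, $W'_{uv}=W_{uv}$, $W'_{ab}=1$, and the other entries are $0$.
\item At a crossing $q$, we have $\df q=W_{ab}$, $W'_{uv}=W_{uv}$, $W'_{ab}=0$, and
\begin{align*}
W'_{ua}&=W_{ub}+W_{ua}\,q, & W'_{ub}&=W_{ua},\\
W'_{bv}&=W_{av}+q\,W_{bv}, & W'_{av}&=W_{bv}.
\end{align*}
\item At a right cusp $z$, we have $\df z=1+W_{ab}$ and
\[
W'_{uv}=W_{uv}+(W_{ub}+W_{ua}\,z)(W_{av}+z\,W_{bv}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Push the edge of a half-disk to the left, as a vertical arc in the polygon with its ends on the boundary. Away from crossings and turns the arc sweeps out a rectangle, so $W$ is constant. The interior of the arc can run into the boundary only at a right turn. We list what can happen to the arc. Each step is reversed by gluing the swept region back on.

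\emph{Left turn.} An arc of type $(a,b)$ shrinks to a point, which closes the half-disk with word $1$. Types $(u,b)$ and $(a,v)$ do not occur: the polygon would lie inside the turn, and a nearby arc starting on one of the strands $a,b$ would end on the other. For types $(u,a)$ and $(b,v)$, the polygon would lie outside the turn. Cut it along the vertical arcs running up and down from the turning point. Two of the three pieces extend to the right of the cut, so each contains a local maximum of $x$. The edge lies in only one of them, so these types do not occur either. This proves (1).

\emph{Crossing.} An arc of type $(a,b)$ would shrink to a positive corner, which is not allowed. The lower end of an arc of type $(u,a)$ either goes straight, giving type $(u,b)$, or turns at the top quadrant, giving type $(u,a)$ and a last letter $q$. For type $(u,b)$ the polygon covers both the right and top quadrants, so the end goes straight, giving type $(u,a)$. Upper ends behave symmetrically, with $q$ as the first letter. This gives $W'$ in (2), and the same formulas hold at the crossing of a loop.

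\emph{Right turn.} If the arc meets the turning point at an interior point of the polygon, or misses it, its type is unchanged. If it meets it at a boundary point, it splits into the edges of two half-disks, of types $(u,a)$ and $(b,v)$. Thus the turn adds the product of the $(u,a)$ and $(b,v)$ entries to the $(u,v)$ entry. Combined with the crossing $z$, this gives $W'$ in (3).

\emph{The differential.} On a polygon counted by $\df$, a local maximum of $x$ is either a corner in a left quadrant or a right turn with the polygon on the inside. If there is one of the second kind, the nearby vertical arcs shrink to a point when pushed left to the crossing $z$. The polygon is then the loop itself, and it contributes $1$ to $\df z$. Otherwise the positive corner covers a left quadrant and is the only local maximum. Cutting off this corner identifies such polygons with half-disks of type $(a,b)$.
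\end{proof}

\section{From MCSs to Augmentations}
\label{sec:main}

\subsection{Frames}

Let $R$ be $\zz_2$ or $\ii$. For an ordered chain complex $C$, give the free left $R$-module $R\otimes C$ the differential $d(rm)=(\df r)m+r\,dm$, and extend $\beta$, $P$ and $h_{uv}$ to be $R$-linear.

\begin{defn}
A \emph{frame} of $R\otimes C$ is a list of homogeneous elements
\[
f_u=y_u+\sum_{v<u}r_{uv}\,y_v,\qquad r_{uv}\in R,
\]
one for each strand. It is an $R$-basis, and its \emph{matrix} $F$ is defined by $df_u=\sum_{v<u}F_{uv}f_v$.
\end{defn}

Because $a$ and $b$ are adjacent, every frame satisfies
\begin{equation}
\label{eq:Fab}
F_{ab}=\beta(df_a)=\beta(dy_a)+\df\beta(f_a).
\end{equation}

A \emph{slide} is an $R$-linear chain map $R\otimes C\to R\otimes C'$ that takes $(y_u)$ to a frame. It takes every frame to a frame with the same matrix. An \emph{$R$-sequence} is defined like an MCS, except that arbitrary slides are allowed in place of handleslides. Its complexes $C$ are still defined over $\zz_2$. Every MCS is an $R$-sequence.

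\subsection{Transporting a frame}

Let $\cc$ be an $R$-sequence. Start to the left of $\Sigma$ with the empty frame and move right. We replace the current frame $(f_u)$ by a frame $(f'_u)$, and define $\phi(c)\in R$ for each generator $c$ that we pass, by four rules. In the last three, $u\notin\{a,b\}$.

\begin{description}
\item[Slide $g$] Put $f'_u=gf_u$ for all $u$.
\item[Left cusp] Put $f'_a=y_a$, $f'_b=dy_a$, and $f'_u=f_u\in R\otimes N$.
\item[Crossing $q$] Put $\phi(q)=\beta(f_a)$ and
\[
f'_a=Pf_b,\qquad f'_b=P\bigl(f_a+\phi(q)f_b\bigr),\qquad f'_u=Pf_u .
\]
\item[Right cusp $z$] Put $\phi(z)=0$ and $f'_u=pf_u$, where $p$ is the projection onto $R\otimes N$ along $Rf_a+R\,df_a$.
\end{description}

The first two rules clearly give frames. The third does because $f_a+\phi(q)f_b$ has no $y_b$ term. At a right cusp, $\beta(f_a)$ has degree $1$ and is therefore $0$, so \eqref{eq:Fab} gives $\beta(df_a)=1$. Hence $f_a$, $df_a$ and the $\bar y_u$ form a frame of $R\otimes C$. It follows that $p$ is well defined and is a chain map. Any two frames differ by a unitriangular matrix, so $(pf_u)$ is a frame of $R\otimes N$.

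Each $\phi(c)$ has the degree of $c$. Extend $\phi$ to an algebra map $\phi_{\cc}:\aac\to R$.

\begin{prop}
\label{prop:sweep}
The matrix of the transported frame is always $\phi_{\cc}(W)$, and $\phi_{\cc}$ is a DGA morphism.
\end{prop}

\begin{proof}
We show from left to right that $F=\phi(W)$ and that $\phi(\df c)=\df\phi(c)$ for each generator passed, comparing each step with Lemma~\ref{lem:half}. A slide changes neither $F$ nor $W$. A left cusp adjoins the pair $f'_a,f'_b$ with $df'_a=f'_b$ and $df'_b=0$, in agreement with part~(1).

At a crossing, write $r=\phi(q)$. Since $\beta(dy_a)=0$, equation \eqref{eq:Fab} gives $\phi(\df q)=F_{ab}=\df r$. Therefore
\[
d(f_a+rf_b)=\sum_{v<b}(F_{av}+rF_{bv})f_v,\qquad df_b=\sum_{v<b}F_{bv}f_v .
\]
For $u>a$, the terms of $df_u$ in $f_a$ and $f_b$ are
\[
F_{ua}f_a+F_{ub}f_b=F_{ua}(f_a+rf_b)+(F_{ub}+F_{ua}r)f_b .
\]
After applying $P$, these are the formulas of part~(2) with $r$ in place of $q$.

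At a right cusp $F_{ab}=1$, so $\phi(\df z)=1+F_{ab}=0=\df\phi(z)$. Since $p$ kills $f_a$ and $df_a$, we have $pf_b=\sum_{v<b}F_{av}\,pf_v$. Applying $p$ to $df_u=\sum F_{uv}f_v$ now gives $F'_{uv}=F_{uv}+F_{ub}F_{av}$. This is part~(3) with $0$ in place of $z$.
\end{proof}

For an MCS $\cc$ we take $R=\zz_2$ and define $\epsilon_{\cc}=\phi_{\cc}$. It is an augmentation by Proposition~\ref{prop:sweep}.

Applying $\rho_i$ to the coefficients of the slides turns an $\ii$-sequence $\cc$ into a $\zz_2$-sequence $\rho_i\cc$. All four rules commute with $\rho_i$, so
\begin{equation}
\label{eq:natural}
\rho_i\circ\phi_{\cc}=\phi_{\rho_i\cc}.
\end{equation}

\subsection{The effect of the moves}

\begin{lem}
\label{lem:easy}
Moves \textup{(M1)}, \textup{(M2)} and \textup{(M3)} do not change $\epsilon_{\cc}$.
\end{lem}

\begin{proof}
It suffices to show that the move changes neither the values recorded in its region nor the frame that leaves the region. For (M1) this holds because the product of the marks is unchanged.

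For (M2), let $h$ be the mark on the left of the crossing and $h'$ the mark on the right, so that $Ph=h'P$. The only handleslide that can change the $y_b$ coefficient of $f_a$ is $h_{ab}$, so $\beta(hf_a)=\beta(f_a)$. The recorded values therefore agree, and so do the outgoing frames.

For (M3), write $h=h_{uv}:(C,d)\to(C^*,d^*)$. The conditions $u\ne a$ and $v\ne b$ say that $hy_a=y_a$ and $\beta h=\beta$. Hence $h$ restricts to an isomorphism $\bar h:N\to N^*$. In the coordinates of the small side, $\bar h$ is the identity if $v=a$ or $u=b$, and is $h_{uv}$ otherwise. So in every case the move trades $h$ on the large side for $\bar h$ on the small side. At a left cusp, both sequences produce the frame consisting of $y_a$, $d^*y_a$ and the $\bar hf_w$. At a right cusp, $h$ carries the splitting $\operatorname{span}(f_a,df_a)\oplus N$ to $\operatorname{span}(hf_a,d^*hf_a)\oplus N^*$. The two projections thus satisfy $p^*h=\bar hp$, and again the outgoing frames agree.
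\end{proof}

\begin{lem}
\label{lem:M4}
If $\cc'$ is obtained from $\cc$ by \textup{(M4)}, then $\epsilon_{\cc}$ and $\epsilon_{\cc'}$ are chain homotopic.
\end{lem}

\begin{proof}
With $S$ as in \eqref{eq:E}, let $S_t$ be the $\ii$-linear endomorphism of $\ii\otimes C$ given by $S_t(y_u)=t\,Sy_u$, and put
\begin{equation}
\label{eq:g}
g=1+dS_t+S_td .
\end{equation}
This is a chain map of degree $0$. It is $\ii$-linear because the two terms containing $\df r$ in $g(rm)$ cancel. Since
\[
gy_u=y_u+t\,(dS+Sd)y_u+\tau\,Sy_u,
\]
it is a slide, and $\rho_0$ and $\rho_1$ take it to $1$ and $E$. Insert $g$ into $\cc$ at the site of the move to get an $\ii$-sequence $\widetilde{\cc}$. By Proposition~\ref{prop:sweep}, $\phi_{\widetilde\cc}:\aac\to\ii$ is a DGA morphism. By \eqref{eq:natural}, its diagonal entries are $\epsilon_{\cc}$ and $\epsilon_{\cc'}$.
\end{proof}

\subsection{Surjectivity}

Following \cite{Henry}, we say an MCS is in \emph{$A$-form} if its left cusps are simple and its only marks are single marks $h_{ab}$ immediately to the left of some crossings, called \emph{marked}.

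\begin{lem}
\label{lem:Aform}
If $\cc$ is in $A$-form, then $\epsilon_{\cc}$ is $1$ exactly on the marked crossings. Every augmentation $\epsilon$ equals $\epsilon_{\cc}$ for exactly one $\cc$ in $A$-form.
\end{lem}

\begin{proof}
As long as a sequence is in $A$-form, the frame just after each singularity is the standard basis. Indeed, a simple left cusp preserves this property, and so does a right cusp, where $py_u=\bar y_u$. At a crossing the incoming frame is standard except that $f_a=y_a+ry_b$, with $r=1$ exactly when the crossing is marked. The crossing rule records $r$ and restores the standard basis. This proves the first statement. It also proves uniqueness, since the marks of an $A$-form determine its complexes.

Given $\epsilon$, we build $\cc$ from left to right, making each left cusp simple and marking the crossings with $\epsilon(q)=1$. These have degree $0$, so the marks are allowed. The values recorded so far agree with $\epsilon$. The induction in Proposition~\ref{prop:sweep} uses only the part already built, so on reaching a crossing or right cusp we have
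\[
\beta(dy_a)=F_{ab}=\epsilon(W_{ab}).
\]
At a crossing $q$ this is $\epsilon(\df q)=0$, so $PdP$ is triangular and the sequence continues. At a right cusp $z$ it is $1+\epsilon(\df z)=1$, so the sequence continues with $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemmata~\ref{lem:easy} and~\ref{lem:M4}, and part (2) from Lemma~\ref{lem:Aform}.
\end{proof}

\section{Injectivity}
\label{sec:inj}

Write $\cc_\epsilon$ for the $A$-form with augmentation $\epsilon$. We show that $[\epsilon]\mapsto[\cc_\epsilon]$ is inverse to $\widehat\Psi$.

\begin{lem}
\label{lem:sort}
A string of consecutive marks with product $G$ can be changed by \textup{(M1)} into one that contains $h_{uv}$ exactly when $\langle Gy_u,y_v\rangle=1$, for $u>v$. Every degree-preserving unitriangular map $G$ is the product of such a string.
\end{lem}

\begin{proof}
Let $n$ be the highest upper endpoint of a mark. Move each mark with a lower upper endpoint, in turn, to the left of all marks $h_{nv}$. This creates only marks with upper endpoint $n$. By induction on $n$, we can sort the string so that upper endpoints never decrease from left to right. Marks with the same upper endpoint commute, so we may cancel repeated marks. The product of such a string sends $y_u$ to $y_u+\sum y_v$, summed over the marks $h_{uv}$ present. Both statements follow.
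\end{proof}

\begin{prop}
\label{prop:normal}
Every MCS $\cc$ is equivalent to $\cc_\epsilon$ with $\epsilon=\epsilon_{\cc}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Aform}, it is enough to reach an $A$-form by moves that preserve $\epsilon_{\cc}$. Suppose $\cc$ is in $A$-form up to and including some singularity. Let $G$ be the product of the marks between it and the next singularity, so that the frame arriving there is $f_u=Gy_u$. We extend the $A$-form across that singularity.

\emph{Left cusp.} Pass the marks to the large side by (M3). Let $Q$ send $y_a,y_b,y_u$ to $y_a,dy_a,\bar y_u$. By Lemma~\ref{lem:sort}, $Q$ is a product of marks $h_{ua}$ and $h_{bv}$. Create these at the cusp by (M3). The differential next to the cusp becomes $Q^{-1}dQ$, so the cusp is now simple.

\emph{Crossing.} Let $r=\beta(Gy_a)$ and write $G=G_0h_{ab}^{\,r}$, so that $\beta(G_0y_a)=0$. By (M1) and Lemma~\ref{lem:sort}, the marks can be replaced by $h_{ab}^{\,r}$ followed by a string that omits $h_{ab}$. Pass this string through the crossing by (M2).

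\emph{Right cusp.} We apply (M4) immediately to the left of the cusp. Each application replaces $f_u$ by $Ef_u$, and we check that the outgoing frame is unchanged.

First, if $y_v$ appears in $f_a$ with $v<b$, take $(k,l)=(b,v)$. Then
\[
Em=m+\beta(m)\,dy_v+\beta(dm)\,y_v .
\]
So $Ef_a=f_a+y_v$, and $E$ is the identity on $N$. The new projection $p^*$ therefore satisfies $p^*E=p$, and the outgoing frame is unchanged. Repeating this, we reach $f_a=y_a$.

Next, if $\beta(f_u)=1$ for some $u>a$, take the least such $u$ and $(k,l)=(u,a)$. Then
\[
Em=m+\langle m,y_u\rangle\,dy_a+\langle dm,y_u\rangle\,y_a .
\]
So $Ey_a=y_a$ and $pE=p$, and again the outgoing frame is unchanged. Moreover $\beta(Ef_u)=0$, while $\beta(Ef_w)=\beta(f_w)$ for $w<u$. Repeating this, we reach $\beta(f_u)=0$ for all $u>b$.

By Lemma~\ref{lem:sort}, the marks can now be arranged to include no $h_{av}$ and no $h_{ub}$. By (M3), each of them is absorbed or passes the cusp.

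No marks remain after the last cusp, so the result is in $A$-form. All other moves used preserve $\epsilon_{\cc}$ by Lemma~\ref{lem:easy}.
\end{proof}

\begin{lem}
\label{lem:realize}
If $\Phi:\aac\to\ii$ is a DGA morphism with $\rho_0\Phi=\epsilon_{\cc}$, then $\rho_1\Phi=\epsilon_{\cc'}$ for some $\cc'\sim\cc$.
\end{lem}

\begin{proof}
Just left of a crossing $q$ of degree $-1$, we may insert the slide $g$ of \eqref{eq:g} with $(k,l)=(a,b)$. Since $df_a$ has no $y_a$ term, $gf_a=f_a+d(ty_b)$. The insertion therefore adds $\tau$ to the value recorded at $q$. The degree $-1$ part of $\ii$ is $\{0,\tau\}$. So, choosing from left to right where to insert, we obtain an $\ii$-sequence whose morphism $\phi$ agrees with $\Phi$ on all generators of degree $-1$. By \eqref{eq:natural}, $\rho_0\phi=\epsilon_{\cc}$ and $\rho_1\phi=\epsilon_{\cc'}$, where $\cc'$ is obtained from $\cc$ by moves (M4).

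We show from left to right that $\phi=\Phi$. Only a generator $q$ of degree $0$ needs checking. Since $\df q$ involves only earlier generators, $\df\phi(q)=\df\Phi(q)$. Also $\rho_0\phi(q)=\rho_0\Phi(q)$. A diagonal matrix in $\ii$ is determined by its images under $\df$ and $\rho_0$, so $\phi(q)=\Phi(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
Suppose $\epsilon$ and $\epsilon'$ are chain homotopic. Lemma~\ref{lem:realize} gives $\cc'\sim\cc_\epsilon$ with $\epsilon_{\cc'}=\epsilon'$, and Proposition~\ref{prop:normal} gives $\cc'\sim\cc_{\epsilon'}$. Thus $[\epsilon]\mapsto[\cc_\epsilon]$ is well defined. By Lemma~\ref{lem:Aform} and Proposition~\ref{prop:normal}, it is inverse to the map of Theorem~\ref{thm:main}.

Finally, Henry's map sends the class of an $A$-form to the class of the augmentation supported on its marked crossings \cite[Corollary~6.21]{Henry}. So does ours, and every class contains an $A$-form. The two maps are therefore equal.
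\end{proof}

\end{document}
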